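\documentclass[10pt]{article}

\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.75in,9.5in},centering,letterpaper]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}

\title{A short proof of the spectral asymptotics for metastable states of the periodic viscous Burgers equation via a Darboux transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
At small viscosity $\nu$, periodic solutions of the Burgers equation are observed to settle quickly onto a slowly decaying sawtooth profile. McQuighan and Wayne gave a spectral explanation of this behavior: for the linearization about the profile at time $t$, the first four nonzero eigenvalues are exponentially close to $-1/t,\dots,-4/t$ when $\nu t$ is small. Their proof builds each eigenfunction on two spatial scales and matches the pieces. In this work we give a short proof with one scale and no matching. A Darboux transformation produces a Schr\"odinger operator whose potential is a weighted average of parabolas, and two elementary comparisons with the harmonic oscillator then determine its low eigenvalues. The argument covers any fixed number of eigenvalues and gives a smaller remainder than the original statement.
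\end{abstract}

\section{Introduction}

For a weakly dissipative equation, the final state often says little about what one sees over long stretches of time. Solutions may first collect near a special family of profiles and only afterwards drift along that family toward equilibrium. A family of this kind is called ``metastable.'' One way to account for the two time scales is to linearize about the family and compare the resulting decay rates with the speed of the drift.

The viscous Burgers equation is a standard model for such questions. On the line, Kim and Tzavaras \cite{KT} identified the diffusive N-waves as metastable states, and Beck and Wayne \cite{BW} described their role in terms of invariant manifolds. On a bounded interval, the slow motion of a viscous shock has been studied through the linearized spectrum; see for instance \cite{MS}.

The periodic problem was treated by McQuighan and Wayne \cite{MW}, whose paper is the one closest to ours. They proposed the sawtooth solutions found in Whitham's book \cite[\S4.6]{Whitham} as the metastable family. Their main theorem states that the linearization at a frozen time $t$ has real, nonpositive, discrete spectrum, which begins with $0,-1/t,\dots,-4/t$ up to exponentially small errors. To prove it they conjugate the linearization to a Schr\"odinger operator with two potential wells: a wide one on the ramp of the sawtooth, and a deep, narrow one at the shock. They solve the eigenvalue equation in each region by a fixed point argument, join the solutions by a Melnikov-type computation and the Implicit Function Theorem, and label the eigenvalues by counting zeros. We are not aware of any other proof.

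The purpose of this work is to show that the narrow well, and with it the whole two-scale construction, can be avoided. We integrate the eigenvalue equation once \emph{before} symmetrizing it. The spectrum is unchanged, but the new potential is a weighted average of translates of one parabola. Hence it lies above the lowest of these parabolas, and periodized Hermite functions solve the eigenvalue equation up to Gaussian tails. The second fact produces the required eigenvalues, and the first shows that none has been missed.

The tools are classical. Passing to an antiderivative is a familiar step in the stability theory of viscous shocks \cite{MN,Goodman}. After symmetrization it becomes the Darboux, or supersymmetric, exchange of $A^*A$ and $AA^*$ \cite{Crum,Deift,Witten}. Combining Hermite trial functions with a localized lower bound is the method of harmonic approximation \cite{Simon}. Michel and Zworski \cite{MZ} give an account of both the supersymmetry and this counting method for one-dimensional Fokker--Planck operators. Their drift is fixed and smooth, whereas ours develops a jump in the limit, and we use no theorem from these papers. What we contribute is the observation that the Darboux partner in the present problem has the explicit potential (\ref{eq:H}), for which each step takes a few lines.

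\section{Set-up and statement of main results}\label{sec:setup}

We consider
\begin{equation}\label{eq:Burgers}
\partial_tu=\nu\partial_x^2u-uu_x,\qquad u(x+2\pi,t)=u(x,t),\qquad \nu>0 .
\end{equation}
This section recalls the metastable family, records one bound on Gaussian tails, and states the results.

\subsection{Family of metastable solutions}

Put
\[
\varepsilon:=\sqrt{2\nu t},\qquad \xi:=\frac{x-\pi}{\varepsilon},\qquad \ell:=\frac\pi\varepsilon,\qquad \xi_k:=\xi+2k\ell\quad(k\in\Z),
\]
so that one period corresponds to $\xi\in I:=[-\ell,\ell]$. Primes denote $\xi$-derivatives, and $(\cdot,\cdot)$ and $\|\cdot\|$ are the inner product and norm of $\mathrm L^2(I,\rmd\xi)$. In these variables Whitham's solution of (\ref{eq:Burgers}) is
\begin{equation}\label{eq:W}
W_0(x,t;\nu)=-\frac\varepsilon t\,\frac{\theta'(\xi)}{\theta(\xi)},\qquad\text{where}\qquad
\theta(\xi):=\sum_{k\in\Z}g(\xi_k),\qquad g(\xi):=\rme^{-\xi^2/2}.
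\end{equation}
Its ramp is centered at $\xi=0$ and its shock sits at $\xi=\pm\ell$. Translations and Galilean boosts generate the full family $W(x,t;\nu,x_0,c):=c+W_0(x-x_0-ct,t;\nu)$.

For $\xi\in I$ and $k\ne0$ we have $|\xi|\le|k|\ell\le|\xi_k|\le3|k|\ell$. Therefore, for each $m\ge0$,
\begin{equation}\label{eq:tail}
\sum_{k\ne0}|\xi_k|^mg(\xi_k)\le\sum_{k\ne0}(3|k|\ell)^m\rme^{-k^2\ell^2/2}\le C_m\,\ell^m\rme^{-\ell^2/2}
\qquad(\xi\in I,\ \varepsilon\le1).
\end{equation}

\subsection{Statement of the main results}

In the frame moving with $W$, the linearization of (\ref{eq:Burgers}) at a frozen time $t$ is
\begin{equation}\label{eq:L}
\calL(\nu,t)\varphi:=\nu\varphi_{xx}-\big(W_0(x,t;\nu)\varphi\big)_x ,
\end{equation}
acting in $\mathrm L^2_{per}([-\pi,\pi))$ with domain $\mathrm H^2_{per}([-\pi,\pi))$. The main result describes its spectrum.

\begin{Theorem}\label{thm:main}
For all $\nu,t>0$ the spectrum of $\calL(\nu,t)$ consists of real eigenvalues
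\[
0=\lambda_0>\lambda_1\ge\lambda_2\ge\cdots\to-\infty,
\]
listed with algebraic multiplicity. For every $N\ge1$ there are $\varepsilon_0,C>0$, depending only on $N$, such that if $\varepsilon=\sqrt{2\nu t}\le\varepsilon_0$, then $\lambda_0,\dots,\lambda_N$ are simple and
\begin{equation}\label{eq:main}
\Big|\lambda_n+\frac nt\Big|\le\frac Ct\,\rme^{-4/\varepsilon^2},\qquad n=1,\dots,N.
\end{equation}
\end{Theorem}

\begin{Remark}
The case $N=4$ contains \cite[Theorem 1]{MW}, where $\nu\ll1$ and the remainders for $n=1,2,3,4$ are $\calO(\varepsilon^{a}\rme^{-1/\varepsilon^2})$ with $a=\frac12,-2,-\frac72,-6$. Indeed $1/t=2\nu/\varepsilon^2$, so for $\nu\le1$ the right side of (\ref{eq:main}) is $\calO(\rme^{-3/\varepsilon^2})$ uniformly in $\nu$ and $t$.
\end{Remark}

The same method yields the companion result \cite[Theorem 2]{MW}, according to which the three slowest modes can be removed by adjusting the parameters of $W$. Write $\psi_n(x;t,\nu)$ for an eigenfunction of the adjoint $\calL^\dag$ with eigenvalue $\lambda_n$.

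\begin{Theorem}\label{thm:param}
For each $0<\delta\le\frac12$ there are $\gamma_0,\varepsilon_1>0$ with the following property. Suppose that $\sqrt{2\nu t_0}\le\varepsilon_1$ and that $u(x,t_0)=W(x,t_0;\nu,x_0,c)+v_0(x)$ has mean $c$, with $\|v_0\|_{\mathrm H^2_{per}}\le\gamma_0/t_0$. Then there are $x_*,t_*$ with $|x_*+ct_*-x_0-ct_0|\le\delta$ and $|t_0/t_*-1|\le\delta$ such that $v_*(x):=u(x,t_0)-W(x,t_*;\nu,x_*,c)$ satisfies
\[
\int_{-\pi}^{\pi}v_*(x)\,\psi_n(x-x_*-ct_*;t_*,\nu)\,\rmd x=0,\qquad n=0,1,2.
\]
\end{Theorem}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:evalue} and~\ref{sec:analysis}. Theorem~\ref{thm:param} plays no part in that proof and is derived in Section~\ref{sec:adjoint}.

\section{Eigenvalue problem}\label{sec:evalue}

Here we reduce Theorem~\ref{thm:main} to a statement about a Schr\"odinger operator. By (\ref{eq:W}) and (\ref{eq:L}),
\begin{equation}\label{eq:Lfactor}
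2t\calL\varphi=\varphi''+2\Big(\frac{\theta'}\theta\varphi\Big)'=\big(\theta^{-2}(\theta^2\varphi)'\big)' .
\end{equation}
On $2\ell$-periodic functions define
\begin{equation}\label{eq:Hfactor}
\calS f:=(f/\theta)',\qquad \calH f:=-\theta^{-1}\big(\theta^2\calS f\big)'=-f''+\frac{\theta''}\theta f .
\end{equation}
Because $g''=(\xi^2-1)g$, and $|\xi_k|\ge|\xi|$ on $I$, we have
\begin{equation}\label{eq:H}
\calH=-\partial_\xi^2+U-1,\qquad U(\xi):=\frac{\sum_k\xi_k^2\,g(\xi_k)}{\sum_kg(\xi_k)},\qquad U\ge\xi^2\ \text{ on }I .
\end{equation}
With domain $\mathrm H^2_{per}(I)$ the operator $\calH$ is self-adjoint and has compact resolvent. Since $(\calH f,f)=\|\theta\calS f\|^2$, its eigenvalues, repeated according to multiplicity, are $0=\mu_0<\mu_1\le\mu_2\le\cdots\to\infty$, and its kernel is spanned by $\theta$.

\begin{Lemma}\label{lem:darboux}
The spectrum of $\calL$, with algebraic multiplicity, consists of the eigenvalues $\lambda_n=-\mu_n/(2t)$, $n\ge0$.
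\end{Lemma}

\begin{proof}
Like $\calH$, the operator $\calL$ is a smooth lower order perturbation of a multiple of $\partial_\xi^2$ on a circle. It thus has compact resolvent and smooth generalized eigenfunctions, and it suffices to compare the two operators on smooth periodic functions. From (\ref{eq:Lfactor}) and (\ref{eq:Hfactor}),
\begin{equation}\label{eq:intertwine}
2t\calL\,\calS=-\calS\,\calH .
\end{equation}
A periodic function of mean zero has a periodic primitive, unique up to a constant. So $\calS$ is a bijection from the smooth functions orthogonal to $\theta$ onto the smooth functions of mean zero, and it conjugates $-\calH$ on the first space to $2t\calL$ on the second. The first space is complemented by the null vector $\theta$ of $\calH$, and the second by the null vector $\theta^{-2}$ of $\calL$.
\end{proof}

Theorem~\ref{thm:main} follows at once from Lemma~\ref{lem:darboux} and the next statement.

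\begin{Proposition}\label{prop:mu}
Fix $N\ge1$. For all small $\varepsilon$ the eigenvalues $\mu_0,\dots,\mu_N$ are simple, and $\mu_n=2n+\calO(\rme^{-4/\varepsilon^2})$ for $n\le N$.
\end{Proposition}

\subsection{Overview}

It may help to see where the shock has gone. The substitution $\varphi=\widetilde\varphi/\theta$ of \cite{MW} turns $-2t\calL$ into a Schr\"odinger operator with potential $2(\theta'/\theta)^2-\theta''/\theta$. At the shock $\theta'=0$, so this potential equals $1-U\le1-\ell^2$ there. This is the narrow well. The potential of $\calH$ takes the opposite value at that point, so the well has become a barrier and its shape no longer matters.

What remains is the harmonic oscillator, about which we use only the following textbook facts. If $H_n$ is the $n$th Hermite polynomial ($H_0=1$, $H_1=2\xi$, $H_2=4\xi^2-2$, \dots), then the functions $h_n:=H_ng$ form an orthogonal basis of $\mathrm L^2(\R)$ and satisfy $-h_n''+\xi^2h_n=(2n+1)h_n$. Consequently
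\begin{equation}\label{eq:osc}
\int_\R\big(F'^2+\xi^2F^2\big)\,\rmd\xi\ge(2n+1)\int_\R F^2\,\rmd\xi
\end{equation}
for every real, compactly supported $F\in\mathrm H^1(\R)$ orthogonal to $h_0,\dots,h_{n-1}$.

\section{Analysis of the eigenvalue problem}\label{sec:analysis}

To prove Proposition~\ref{prop:mu} we find an eigenvalue near each even integer and then count. Constants may depend on $n$ and $N$, but not on $\varepsilon$.

\subsection{Approximate eigenfunctions}

\begin{Lemma}\label{lem:quasi}
Let $f_n(\xi):=\sum_{k\in\Z}h_n(\xi_k)$ and $r_n:=(\calH-2n)f_n$. As $\varepsilon\to0$,
\[
\|f_n\|\to\|h_n\|_{\mathrm L^2(\R)}>0\qquad\text{and}\qquad\|r_n\|\le C\ell^{n+5/2}\rme^{-\ell^2/2}=\calO(\rme^{-4/\varepsilon^2}).
\]
\end{Lemma}

\begin{proof}
The function $f_n$ is smooth and periodic. On $I$, (\ref{eq:tail}) gives $|f_n-h_n|\le C\ell^n\rme^{-\ell^2/2}$, which proves the first claim. As $\rme^{-\ell^2/2}\le g\le\theta$ on $I$, it also gives $|f_n|\le C\ell^ng\le C\ell^n\theta$. By the equation for $h_n$ and the definition of $U$,
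\[
r_n=\sum_{k\in\Z}(U-\xi_k^2)\,h_n(\xi_k)
=(U-\xi^2)f_n-\sum_{k\ne0}(\xi_k^2-\xi^2)\,h_n(\xi_k)
=\sum_{k\ne0}(\xi_k^2-\xi^2)\Big[\frac{f_n}\theta-H_n(\xi_k)\Big]g(\xi_k).
\]
Hence, by (\ref{eq:tail}),
\begin{equation}\label{eq:r}
|r_n|\le C\sum_{k\ne0}|\xi_k|^{n+2}g(\xi_k)\le C\ell^{n+2}\rme^{-\ell^2/2}\quad\text{on }I.
\end{equation}
The second claim follows, since $I$ has length $2\ell$ and $\pi^2/2>4$.
\end{proof}

\subsection{A lower bound}

\begin{Lemma}\label{lem:lower}
For all $n\ge0$ and $\varepsilon>0$ we have $\mu_n\ge2n-(n+1)^2\varepsilon^2$.
\end{Lemma}

\begin{proof}
We may assume $\mu_n\le2n$. Let $\chi(\xi):=\cos(\varepsilon\xi/2)$ on $I$, so that $\chi(\pm\ell)=0$, and let $\chi:=0$ off $I$. The first $n+1$ eigenfunctions of $\calH$ span a space of dimension $n+1$. It therefore contains a real $f$ with $\|f\|=1$ for which $\chi f\in\mathrm H^1(\R)$ is orthogonal to $h_0,\dots,h_{n-1}$. Since $U\ge\xi^2$,
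\[
\int_I\big(f'^2+\xi^2f^2\big)\,\rmd\xi\le(\calH f,f)+1\le\mu_n+1\le2n+1 .
\]
On $I$ we have $\chi^2\ge1-\frac{\varepsilon^2}4\xi^2$ and $((\chi f)')^2=\chi^2f'^2+\frac{\varepsilon^2}4\chi^2f^2+(\chi\chi'f^2)'$, and the last term integrates to zero. Applying (\ref{eq:osc}) to $F=\chi f$, we obtain
\[
(2n+1)\Big(1-\frac{\varepsilon^2}4(2n+1)\Big)\le(2n+1)\|\chi f\|^2
\le\int_I\chi^2\Big(f'^2+\xi^2f^2+\frac{\varepsilon^2}4f^2\Big)\rmd\xi
\le\mu_n+1+\frac{\varepsilon^2}4 .
\]
Finally, $(2n+1)^2+1\le4(n+1)^2$.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Proposition~\ref{prop:mu}]
Since $\calH$ is self-adjoint, it has an eigenvalue within $\|r_n\|/\|f_n\|$ of $2n$, and this distance is $\calO(\rme^{-4/\varepsilon^2})$ by Lemma~\ref{lem:quasi}. For small $\varepsilon$, taking $n=0,\dots,N$ gives $N+1$ distinct eigenvalues below $2N+1$. On the other hand $\mu_{N+1}>2N+1$ for $\varepsilon<1/(N+2)$, by Lemma~\ref{lem:lower}. The eigenvalues just found are therefore exactly $\mu_0<\dots<\mu_N$, and each is simple.
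\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Adjoint eigenfunctions}\label{sec:adjoint}

For Theorem~\ref{thm:param} we need an approximation of $\psi_n$, which we regard as a function of $\xi$.

\begin{Proposition}\label{prop:adjoint}
The adjoint eigenfunctions can be normalized so that $\psi_0=1$ and, for fixed $n\ge1$ and small $\varepsilon$, $\psi_n$ depends continuously on $\varepsilon$ and
\[
\big\|\psi_n-H_n'(\xi)\,\rme^{-\xi^2}\big\|_{\mathrm L^1(I)}=\calO(\rme^{-4/\varepsilon^2}).
\]
\end{Proposition}

\begin{proof}
Write $f_n=q_n+w_n$, where $q_n$ is the orthogonal projection of $f_n$ onto the eigenspace of $\mu_n$. This eigenvalue is simple, and in the variable $x$ the coefficients of $\calH$ are smooth in $\varepsilon$, so $q_n$ depends continuously on $\varepsilon$ in $\mathrm H^2_{per}$. By Proposition~\ref{prop:mu} all other eigenvalues are at distance at least $1$ from $2n$. Thus
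\begin{equation}\label{eq:w}
\|w_n\|\le\|(\calH-2n)w_n\|\le\|r_n\|,\qquad
\|w_n'\|^2\le\big((\calH+1)w_n,w_n\big)\le(2n+2)\|r_n\|^2 .
\end{equation}
Together with (\ref{eq:tail}), this shows that $q_n-h_n$ and $\theta-g$ are $\calO(\rme^{-4/\varepsilon^2})$ in $\mathrm H^1(I)$.

By (\ref{eq:Lfactor}) we have $\calL^\dag(\theta^2\varphi)=\theta^2\calL\varphi$. So we may take $\psi_0=1$ and, by (\ref{eq:intertwine}), $\psi_n=\theta^2\calS q_n=\theta q_n'-\theta'q_n$ for $n\geq1$. Since $gh_n'-g'h_n=H_n'\rme^{-\xi^2}$, the Cauchy--Schwarz inequality gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
The function $W_0$ has mean zero by (\ref{eq:W}), hence so does $v_*$, and the condition for $n=0$ always holds. Translate so that $x_0+ct_0=0$. For $(s,b)\in Q:=[-\delta,\delta]^2$ define $x_*,t_*$ by
\[
x_*+ct_*=s,\qquad t_0/t_*=1-b,
\]
and let $\varepsilon:=\sqrt{2\nu t_*}\le\sqrt2\,\varepsilon_1$. From (\ref{eq:W}), (\ref{eq:tail}) and $\theta\ge g$,
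\[
|tW_0(\pi+y,t;\nu)-y|\le C\rme^{-(\pi^2-y^2)/(4\nu t)}\qquad(|y|\le\pi,\ 2\nu t\le1).
\]
Using this at $t=t_0$ and at $t=t_*$ gives
\[
V(y):=t_0v_*(\pi+s+y)=s+by+t_0v_0(\pi+s+y)+R(y),
\]
where $R=\calO(1)$ for $|y|\le\pi$ and $R=\calO(\rme^{-1/\varepsilon^2})$ for $|y|\le1$, uniformly on $Q$. We seek a common zero in $Q$ of the continuous functions
\begin{align*}
F_1(s,b)&:=\frac1{2\sqrt\pi}\int_IV(\varepsilon\xi)\,\psi_1\,\rmd\xi=\frac1{\sqrt\pi}\int_IV(\varepsilon\xi)\,\rme^{-\xi^2}\rmd\xi+o(1),\\
F_2(s,b)&:=\frac1{4\sqrt\pi\,\varepsilon}\int_IV(\varepsilon\xi)\,\psi_2\,\rmd\xi=\frac2{\sqrt\pi}\int_I\frac{V(\varepsilon\xi)-V(0)}{\varepsilon}\,\xi\rme^{-\xi^2}\rmd\xi+o(1).
\end{align*}
Here we used Proposition~\ref{prop:adjoint}, and $o(1)$ tends to zero with $\varepsilon_1$, uniformly on $Q$ and for $\gamma_0\le1$. The contributions of $R$ are exponentially small, so
\[
|F_1-s|\le t_0\|v_0\|_{\mathrm L^\infty}+o(1),\qquad|F_2-b|\le t_0\|\partial_xv_0\|_{\mathrm L^\infty}+o(1).
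\]
Because $\mathrm H^2_{per}$ embeds in $C^1$, both right sides are at most $\delta$ once $\gamma_0$ and $\varepsilon_1$ are small. Then $(s,b)\mapsto(s-F_1,b-F_2)$ maps $Q$ continuously into itself. By Brouwer's theorem it has a fixed point, and there $F_1=F_2=0$.
\end{proof}

\begin{Remark}
The exponent $4$ in (\ref{eq:main}) was chosen for convenience, and (\ref{eq:w}) improves it. We have
\[
(\mu_n-2n)\|q_n\|^2=(r_n,q_n)=(r_n,f_n)+\calO(\|r_n\|^2).
\]
The first inequality in (\ref{eq:r}), with $|f_n|\le C\ell^ng$ and $g(\xi)g(\xi_k)\le\rme^{-k^2\ell^2}$, gives $|(r_n,f_n)|\le C\ell^{2n+3}\rme^{-\ell^2}$. By Lemma~\ref{lem:quasi} we conclude that $t\lambda_n=-n+\calO(\varepsilon^{-2n-5}\rme^{-\pi^2/\varepsilon^2})$.
\end{Remark}

\section{Discussion}

We have obtained the spectral theorem of \cite{MW} from the intertwining relation (\ref{eq:intertwine}), the inequality $U\ge\xi^2$, and the tail bound (\ref{eq:tail}). No differential equation has to be solved in the shock layer, and all indices $n$, even or odd, are handled together. The proof also shows why the viscosity is absent at leading order: the low spectrum is that of the oscillator attached to the ramp, whose slope is $1/t$ for every $\nu$.

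One aim of \cite{MW} was to avoid solving the equation by the Cole--Hopf transformation. Up to a constant factor, $\calS$ is the derivative of that transformation at $\theta$, but we use it only at a frozen time. Lemma~\ref{lem:darboux} holds for every smooth, positive, periodic $\theta$, that is, for every smooth periodic drift of mean zero. The explicit form of Whitham's solution enters only through the potential (\ref{eq:H}).

The longer construction in \cite{MW} does give information that we have not sought, namely a pointwise description of the eigenfunctions inside the shock layer. Neither theorem requires it. Finally, as in \cite{MW}, the results concern the operator at a fixed time, and we make no claim about decay rates for the non-autonomous or the nonlinear evolution.

\end{document}
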